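\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{exm}[thm]{\bf Example}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\gr}{\mbox{-}\mathrm{gr}}
\newcommand{\sgr}{\mbox{-}\underline{\mathrm{gr}}}
\newcommand{\lmod}{\mbox{-}\mathrm{mod}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\br}{\mathrm{b}_{\mathrm{red}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\begin{document}
\title[Which graded self-injective algebras are trivial extensions?]
{Which graded self-injective algebras are trivial extensions?}
\author{Claude}
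\date{Autonomous unpublished manuscript}

\begin{abstract}
For a self-injective artin algebra $A$ graded by an arbitrary group, we give a necessary and sufficient condition for its category of graded modules to be equivalent to that of a trivial extension algebra $T(B)$. The condition holds for every positive grading which is nontrivial on each block, and then $B$ is an explicit corner of the Beilinson algebra. This removes the well-graded hypothesis from a theorem of Chen. We also prove that, for any grading, the endomorphism algebra of a tilting object in the graded stable category has finite global dimension, and we determine the $\Z$-graded local self-injective algebras for which a tilting object exists.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $R$ is a commutative artinian ring with Matlis duality $D$, and $A=\oplus_{g\in G}A_g$ is a nonzero artin $R$-algebra graded by a group $G$. We write $\epsilon$ for the identity of $G$, and $A\gr$ for the category of finitely generated graded left $A$-modules. A \emph{positive grading} is a $\Z$-grading which vanishes in negative degrees. For an artin algebra $B$, the \emph{trivial extension algebra} $T(B)=B\oplus D(B)$ is always $\Z$-graded with $B$ in degree $0$ and $D(B)$ in degree $1$.

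Suppose for a moment that $A$ is positively graded with highest degree $c\geq 1$. Its \emph{Beilinson algebra} is the upper triangular matrix algebra $\bb(A)=(A_{t-s})_{0\leq s,t<c}$. One calls $A$ \emph{well-graded} if $eA_c\neq 0\neq A_ce$ for all nonzero idempotents $e\in A_0$. Chen \cite[Theorem 1.1]{C} proved that $A\gr\simeq T(\bb(A))\gr$ whenever $A$ is well-graded and self-injective (see also \cite{G,MM}, and \cite{MY} for a Gorenstein analogue of well-gradedness). Yamaura \cite{Y} treated all positive gradings, but on the level of stable categories. We determine exactly when an equivalence $A\gr\simeq T(B)\gr$ exists, with no assumption on the grading or on the group.

\vskip 5pt

Fix a decomposition $1=e_1+\cdots+e_n$ into primitive orthogonal idempotents of $A_\epsilon$. The \emph{degree quiver} of $A$ has vertices $1,\dots,n$, and one arrow $i\to j$ of degree $g$ for each $g$ with $e_iA_ge_j\neq 0$. The degree of a path is the product of the degrees of its arrows, from left to right. Let $\Sigma_i\subseteq G$ be the monoid of degrees of oriented cycles at $i$. Recall that a group is \emph{virtually cyclic} if it has a cyclic subgroup of finite index.

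\begin{thm}\label{main}
Let $A$ be a $G$-graded self-injective algebra. The following are equivalent:
\begin{enumerate}
\item $A\gr\simeq T(B)\gr$ for some artin algebra $B$;
\item $G$ is virtually cyclic, and none of the monoids $\Sigma_1,\dots,\Sigma_n$ is a group.
\end{enumerate}
For $G=\Z$ they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{2}
\item up to graded Morita equivalence and possibly reversing the sign of its grading, each block of $A$ is positively graded and not concentrated in degree $0$.
\end{enumerate}
For any $G$, the category $A\gr$ is equivalent to the module category of the repetitive category of some locally bounded category if and only if no $\Sigma_i$ is a group.
\end{thm}

Behind this is a dichotomy: a connected self-injective locally bounded category is either strongly connected or repetitive (Lemma \ref{dichotomy}).

For a positive grading we can write down $B$. Put
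$$r_i=\max\{m\mid A_me_i\neq 0\},\qquad f_s=\sum_{r_i>s}e_i,\qquad
\br(A)=\big(f_sA_{t-s}f_t\big)_{0\leq s,t<c}.$$
Thus the \emph{reduced Beilinson algebra} $\br(A)$ is the corner of $\bb(A)$ given by the idempotent $\mathrm{diag}(f_0,\dots,f_{c-1})$. A self-injective algebra is well-graded precisely when all $r_i$ equal $c$ (\cite[Lemma 2.2]{C}), that is, when $\br(A)=\bb(A)$.

\begin{thm}\label{positive}
Let $A$ be a positively graded self-injective algebra with $c\geq 1$.
\begin{enumerate}
\item If no block of $A$ is concentrated in degree $0$, then $A\gr\simeq T(\br(A))\gr$.
\item We have $A\gr\simeq T(\bb(A))\gr$ if and only if $A$ is well-graded.
\end{enumerate}
\end{thm}

By Theorem \ref{main} the hypothesis in (1) is necessary. The algebra $\br(A)$ is not new: it is the endomorphism algebra of the non-projective part of the module $\oplus_{t\geq 0}A(t)_{\leq 0}$ used in \cite{Y}. So (1) lifts Yamaura's triangle equivalence to the module categories (Remark \ref{yamaura}). In general (1) cannot be reduced to Chen's theorem by a graded Morita equivalence (Remark \ref{average}).

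\vskip 5pt

Let $\widehat{B}$ denote the repetitive category of $B$ (\cite{HW}). If an automorphism $\varphi$ generates an infinite cyclic group acting freely on the objects of $\widehat B$ with finitely many orbits, one has the \emph{orbit algebra} $\widehat{B}/\langle\varphi\rangle$. Skowro\'nski and Yamagata \cite{SY} gave an ideal-theoretic criterion for a self-injective algebra to have this form, with $\varphi$ the product of the Nakayama automorphism and a positive automorphism. The next result has no restriction on $\varphi$. (For the ``only if'' part, compare \cite[Section 3]{Kr}.)

\begin{cor}\label{orbit}
A basic indecomposable self-injective artin algebra $A$ is isomorphic to an orbit algebra $\widehat{B}/\langle\varphi\rangle$ if and only if it admits a positive grading with $A\neq A_0$.
\end{cor}

\begin{proof}
A basic $\Z$-graded algebra is the orbit algebra of its category of indecomposable graded projective modules under the degree shift. For a positive grading with $A\neq A_0$, this category is repetitive by Theorem \ref{positive}. Conversely, $\widehat{B}/\langle\varphi\rangle$ is $\Z$-graded by the powers of $\varphi$, and its indecomposable graded projective modules form the category $\widehat B$. Thus Theorem \ref{main}(1) holds. The proof of Theorem \ref{main}(3) then gives the required grading on the same algebra.
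\end{proof}

Let $A\sgr$ be the stable category of $A\gr$, which is triangulated when $A$ is self-injective. For $\Z$-graded $A$, Yamaura asked when it has a tilting object, and whether the endomorphism algebra of a tilting object must have finite global dimension (\cite[Questions 1.1 and 1.2]{Y}). He answered both questions for positive gradings. The second was later answered for positively graded Iwanaga--Gorenstein algebras in \cite{KMY}. For self-injective algebras we settle the second question for all gradings, and the first for all $\Z$-gradings of local algebras.

\begin{thm}\label{stable}
Let $A$ be a $G$-graded self-injective algebra with $A\sgr\neq 0$.
\begin{enumerate}
\item If $A\sgr$ has a tilting object with endomorphism algebra $\Lambda$, then $G$ is virtually cyclic and $\Lambda$ has finite global dimension. In particular, $A\sgr\simeq D^b(\Lambda\lmod)$.
\item Suppose that the autoequivalences of $A\gr$ permute its simple objects transitively, as happens when $A_\epsilon$ is local. If $A\sgr$ is triangle equivalent to $T(B)\sgr$ for some artin algebra $B$, then $A\gr\simeq T(B')\gr$ for some artin algebra $B'$.
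\item Suppose that $G=\Z$ and $A$ is local. Then $A\sgr$ has a tilting object if and only if $A_0$ is a division ring and either $A_{<0}=0$ or $A_{>0}=0$.
\end{enumerate}
\end{thm}

The hypothesis in (2) cannot be omitted. Example \ref{example} gives a $\Z$-graded symmetric algebra with two simple modules and with cycles of both signs, whose graded stable category has a tilting object. We do not answer Yamaura's first question in general for non-local algebras with cycles of both signs.

\section{The Proofs of Theorems \ref{main} and \ref{positive}}

Morphisms are composed from left to right: $ab$ means $a$ followed by $b$. An $R$-category $\cC$ is \emph{locally bounded} if distinct objects are non-isomorphic, all endomorphism rings are local, and $\oplus_y(\cC(x,y)\oplus\cC(y,x))$ has finite length for each object $x$. Let $\mathrm{mod}\,\cC$ be the category of contravariant functors of finite length from $\cC$ to $R$-modules. We call $\cC$ \emph{self-injective} if the projective and the injective objects of $\mathrm{mod}\,\cC$ coincide. By Yoneda's lemma, this means that there are an automorphism $\nu$ of $\cC$ and isomorphisms
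\begin{equation}\label{serre}
\theta\colon\cC(x,\nu y)\longrightarrow D\cC(y,x)
\end{equation}
which are natural in $x$ and $y$. We identify objects of $\cC$ with indecomposable projective modules. Then $\nu y$ is the injective hull of the top of $y$. Hence any equivalence of module categories respects the action of $\nu$ on objects.

The \emph{repetitive category} $\widehat{\cB}$ of a locally bounded category $\cB$ has objects $(x,m)$, with $x\in\cB$ and $m\in\Z$. Its only nonzero morphism spaces are among
$$\widehat{\cB}((x,m),(y,m))=\cB(x,y),\qquad \widehat{\cB}((x,m),(y,m+1))=D\cB(y,x),$$
and composition comes from the bimodule structure of $D\cB$. It is self-injective with $\nu(x,m)=(x,m+1)$. If $\cB$ is the category of indecomposable projective modules over an artin algebra $B$, then $\widehat{\cB}=\widehat B$ is the category of indecomposable projective objects of $T(B)\gr$. Thus $T(B)\gr\simeq\mathrm{mod}\,\widehat{\cB}$.

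\vskip 5pt

Let $\cC$ be self-injective. Write $x\leq y$ if there are objects $x=x_0,x_1,\dots,x_m=y$ with $\cC(x_{i-1},x_i)\neq 0$ for all $i$. This preorder is preserved by $\nu^{\pm 1}$. By (\ref{serre}),
\begin{equation}\label{return}
\cC(x,y)\neq 0\ \Longrightarrow\ \cC(y,\nu x)\neq 0,\qquad\mbox{and in particular } x\leq\nu x.
\end{equation}
We say that $\cC$ is \emph{strongly connected} if $x\leq y$ for all $x,y$. A \emph{height function} is a map $h$ from the objects of $\cC$ to $\Z$ such that $h(\nu x)=h(x)+1$, and $h(x)\leq h(y)$ whenever $x\leq y$. Its \emph{slice} is the full subcategory $h^{-1}(0)$, which meets each $\nu$-orbit exactly once. Recovering a repetitive category from a slice is a familiar device (compare \cite{HW,G}).

\begin{lem}\label{slice}
If $\cB$ is the slice of a height function $h$ on $\cC$, then $\cC\simeq\widehat{\cB}$.
\end{lem}

\begin{proof}
Put $F(x,m)=\nu^mx$. This is a bijection on objects. For $b\colon(x,m)\to(y,m)$ put $F(b)=\nu^m(b)$, and for $\phi\colon(x,m)\to(y,m+1)$ put $F(\phi)=\nu^m(\theta^{-1}\phi)$. By (\ref{return}), $\cC(u,v)\neq 0$ implies $h(u)\leq h(v)\leq h(u)+1$. Hence $F$ is bijective on all morphism spaces, and the composite of two morphisms which raise the height is zero in $\cC$, as it is in $\widehat\cB$. For $b\in\cB(x',x)$, $a\in\cC(x,\nu y)$ and $b'\in\cB(y,y')$, the naturality of $\theta$ says that $\theta(b\,a\,\nu(b'))=b\,\theta(a)\,b'$. So $F$ respects the remaining compositions too.
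\end{proof}

The next lemma shows when a height function exists.

\begin{lem}\label{dichotomy}
Let $\cC$ be a connected self-injective locally bounded category, and let $z$ be an object. For all objects $x,y$ we have $x\leq\nu^my$ for $m\gg 0$. Moreover, the following are equivalent:
\begin{enumerate}
\item $\cC$ is isomorphic to a repetitive category;
\item $\cC$ has a height function;
\item $\cC$ is not strongly connected;
\item $\nu z\not\leq z$.
\end{enumerate}
\end{lem}

\begin{proof}
The relation ``$x\leq\nu^my$ for $m\gg0$'' is transitive. By (\ref{return}) it holds if $\cC(x,y)\neq 0$, and also if $\cC(y,x)\neq 0$. Since $\cC$ is connected, it always holds.

Lemma \ref{slice} gives (2)$\Rightarrow$(1), and the function $(x,m)\mapsto m$ gives (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3) is clear. Suppose that $\nu z\leq z$. Then $\nu^sz\leq\nu^tz$ for all integers $s,t$. For any $x,y$ and for $m\gg 0$ we get $x\leq\nu^mz\leq\nu^{-m}z\leq y$. This proves (3)$\Rightarrow$(4).

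Assume (4), and define
$$h(x)=\max\{t\in\Z\mid\nu^tz\leq x\}.$$
The set is nonempty by the first assertion. To see that it is bounded above, choose $m$ with $x\leq\nu^mz$. If $\nu^tz\leq x$ for some $t>m$, then $\nu^{m+1}z\leq\nu^tz\leq\nu^mz$, which contradicts (4). So $h$ is well defined, and it is visibly a height function.
\end{proof}

\vskip 5pt

From now on $A$ is a $G$-graded self-injective algebra. For $g\in G$, the shift $M(g)$ of a graded module is given by $M(g)_t=M_{tg}$. Let $\cC$ be the full subcategory of $A\gr$ on representatives of the indecomposable projective objects. Each of these is isomorphic to some $Ae_i(g)$, and
\begin{equation}\label{hom}
\Hom_{A\gr}(Ae_i(g),Ae_j(g'))=e_iA_{g^{-1}g'}e_j.
\end{equation}
Therefore $\cC$ is locally bounded, and $A\gr\simeq\mathrm{mod}\,\cC$. A graded module is projective in $A\gr$ if and only if it is projective as an $A$-module (\cite{NV}), and by duality the same holds for injectivity. Hence $\cC$ is self-injective.

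The rule $gx=x(g)$ defines a left action of $G$ on the objects of $\cC$, which preserves $\leq$ and commutes with $\nu$. It has finitely many orbits. Its stabilizers are finite, because each module has only finitely many nonzero homogeneous components. Since $\nu$ permutes the $G$-orbits, for each object $x$ we have
\begin{equation}\label{period}
\nu^Nx=g_0x\qquad\mbox{for some } N\geq 1 \mbox{ and } g_0\in G.
\end{equation}

\begin{lem}\label{group}
Keep this notation.
\begin{enumerate}
\item $\Sigma_i$ is a group if and only if the component of $\cC$ containing $Ae_i$ is strongly connected.
\item Let $x$ have an infinite $\nu$-orbit. Then $Gx$ meets only finitely many $\nu$-orbits if and only if $G$ is virtually cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $x=Ae_i$. By (\ref{hom}) we have $\Sigma_i=\{g\in G\mid x\leq gx\}$. If the component is strongly connected and $x\leq gx$, then $gx\leq x$, whence $x\leq g^{-1}x$. So $\Sigma_i$ is a group. Conversely, let $\Sigma_i$ be a group. The element $g_0$ in (\ref{period}) lies in $\Sigma_i$, and so does its inverse. Thus $\nu x\leq\nu^Nx=g_0x\leq x$, and Lemma \ref{dichotomy} applies.

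(2) We have $\nu^{Nm}(gx)=gg_0^mx$ for all $g\in G$ and $m\in\Z$. In particular $g_0$ has infinite order. It normalizes the finite stabilizer $G_x$, since $G_{g_0x}=G_{\nu^Nx}=G_x$. So the $\nu^N$-orbits in $Gx$ correspond to the cosets of the subgroup $\langle g_0\rangle G_x$. There are finitely many of them exactly when $\langle g_0\rangle$ has finite index in $G$. As $g_0$ has infinite order, this happens exactly when $G$ is virtually cyclic.
\end{proof}

\vskip 5pt

\noindent{\bf Proof of Theorem \ref{main}.}\quad
Every component of $\cC$ is a shift of one containing some $Ae_i$. By Lemmas \ref{dichotomy} and \ref{group}(1), $\cC$ has a height function if and only if no $\Sigma_i$ is a group. In that case $\cC\simeq\widehat{\cB}$ for the slice $\cB$. Conversely, an equivalence $A\gr\simeq\mathrm{mod}\,\widehat{\cB}$ yields a height function on $\cC$. This proves the last assertion.

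When $\cC\simeq\widehat{\cB}$, all $\nu$-orbits are infinite, and they correspond to the objects of $\cB$. By Lemma \ref{group}(2), $\cB$ is finite, and so comes from an artin algebra, if and only if $G$ is virtually cyclic. Thus (1) and (2) are equivalent.

Now let $G=\Z$. The central idempotents of $A$ lie in $A_0$, so we may assume that $A$ is a single block. Then the degree quiver is connected. By the first assertion of Lemma \ref{dichotomy} and by (\ref{period}), it contains a path from any vertex to any other. If $A$ is positively graded and $A\neq A_0$, it follows that each $\Sigma_i$ contains a positive integer and no negative one. This proves (3)$\Rightarrow$(1), as (1) is not affected by the two operations in (3).

Assume (2). A submonoid of $\Z$ with elements of both signs is a group. So, after reversing signs if necessary, $\Sigma_1$ is nonzero and consists of non-negative integers. The degrees of the paths from $1$ to $j$ are bounded below, since a fixed path from $j$ to $1$ closes each of them to a cycle. Let $d_j$ be the least of these degrees. If $e_jA_me_k\neq 0$, then $d_k\leq d_j+m$. Hence assigning the degree $m+d_j-d_k$ to $e_jA_me_k$ defines a positive grading on $A$. The resulting graded algebra is the graded endomorphism algebra of $\oplus_jAe_j(d_j)$, so it is graded Morita equivalent to $A$ (\cite{GG}). The degrees of cycles have not changed, so it is not concentrated in degree $0$. \hfill$\square$

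\vskip 5pt

\noindent{\bf Proof of Theorem \ref{positive}.}\quad
(1) Put $\deg Ae_i(t)=t$; this is minus the degree in which the top of the module lies. By (\ref{hom}), $x\leq y$ implies $\deg x\leq\deg y$. By Theorem \ref{main} all $\nu$-orbits are infinite. So in (\ref{period}) we have $\nu^Nx=x(d)$ with $d>0$. The sequence $(\deg\nu^mx)_{m\in\Z}$ is therefore non-decreasing and unbounded in both directions. Hence
$$h(x)=\max\{m\in\Z\mid\deg\nu^{-m}x\geq 0\}$$
is a height function. Its slice consists of the objects $x$ with $\deg x\geq 0>\deg\nu^{-1}x$.

Let $x=Ae_i(t)$. Its highest homogeneous component lies in degree $r_i-t$. This component is a submodule, so it contains the simple socle of $x$, which is the top of $\nu^{-1}x$. Thus $\deg\nu^{-1}x=t-r_i$. The objects of the slice are therefore the $Ae_i(t)$ with $0\leq t<r_i$, that is, the indecomposable summands of $\oplus_{t=0}^{c-1}Af_t(t)$. By (\ref{hom}), the endomorphism algebra of this module is $\br(A)$. Now apply Lemma \ref{slice}.

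(2) The ``if'' part is Chen's theorem, and is a special case of (1). Suppose that $A\gr\simeq T(\bb(A))\gr$. By Theorem \ref{main} no block of $A$ is concentrated in degree $0$. Let $J\subseteq\{1,\dots,n\}$ index the isomorphism classes of the modules $A_0e_i$. By the proof of (1), $\cC$ has $\sum_{i\in J}r_i$ orbits under $\nu$. For $T(\bb(A))$ the number of $\nu$-orbits is the number of simple $\bb(A)$-modules, namely $c|J|$. Since $r_i\leq c$, we conclude that $r_i=c$ for all $i$. \hfill$\square$

\begin{rem}\label{average}
In the situation of Theorem \ref{positive}(1), the average $|J|^{-1}\sum_{i\in J}r_i$ is the number of $\nu$-orbits divided by the number of simple $A$-modules. So it is invariant under graded Morita equivalence. Up to sign it is the average Gorenstein parameter of \cite{IKU}. It is shown there, for indecomposable algebras over a field, that a graded Morita equivalence brings every $r_i$ to a distance less than $1$ from the average. If the average is an integer, this produces a well-graded algebra, to which Chen's theorem applies. Otherwise no graded Morita equivalent algebra is well-graded. An example is the preprojective algebra of type $A_{2m}$, with the original arrows in degree $0$ and the reversed arrows in degree $1$; its average is $m-\frac12$.
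\end{rem}

\section{The Proof of Theorem \ref{stable}}

We use the following known results. Happel's theorem gives, for each artin algebra $B$, a fully faithful triangle functor $D^b(B\lmod)\to T(B)\sgr$, which is an equivalence if and only if $B$ has finite global dimension (\cite{H1}, \cite[Theorem 2.5]{H2}; see \cite{MY} for base rings other than fields). An object $U$ of a triangulated category is \emph{tilting} if it generates the category as a thick subcategory and $\Hom(U,U[i])=0$ for $i\neq 0$. If $U\in A\sgr$ is tilting with endomorphism algebra $\Lambda$, there is a triangle equivalence $A\sgr\simeq K^b(\Lambda\mbox{-}\mathrm{proj})$ which sends $U$ to $\Lambda$ (\cite[Theorem 4.3]{Ke}).

Put $\cT=A\sgr$, with suspension $[1]=\Omega^{-1}$. The automorphism $\nu$ of $\cC$ induces the Nakayama functor of $A\gr$, and hence a triangle autoequivalence $\nu$ of $\cT$. The Auslander--Reiten translation is $\tau=\nu[-2]$, and the Auslander--Reiten formula reads
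\begin{equation}\label{AR}
\cT(X,Y)\simeq D\cT(Y,\nu X[-1]).
\end{equation}
A triangle equivalence between two such stable categories preserves Auslander--Reiten triangles, so it commutes with $\nu$ on objects.

\begin{rem}\label{yamaura}
Let $A$ be as in Theorem \ref{positive}(1). Then $\br(A)$ has finite global dimension if and only if $A_0$ does. Indeed, consider the classes of objects of $\cC$ under the relation $x\leq y\leq x$. Both $h$ and $\deg$ are constant on each class. So every class has a $\nu$-translate in $h^{-1}(0)$ and a shift in $\deg^{-1}(0)$. Hence $\br(A)$ and $A_0$ are Morita equivalent to triangular matrix algebras in which the same diagonal blocks occur, namely the algebras of the classes. A triangular matrix algebra has finite global dimension exactly when its diagonal blocks do (\cite[III, Proposition 2.7]{ARS}). With Happel's theorem we obtain a fully faithful functor $D^b(\br(A)\lmod)\to A\sgr$, which is an equivalence if and only if $A_0$ has finite global dimension. This recovers the equivalence of \cite{Y}.
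\end{rem}

In the next two lemmas, $U$ is a tilting object of $\cT$ with endomorphism algebra $\Lambda$. We identify $\cT$ with the category of perfect complexes in $D^b(\Lambda\lmod)$. For a complex $X$, put $s(X)=\sup\{i\mid H^i(X)\neq 0\}$.

\begin{lem}\label{drift}
We have $s(\nu X)\leq s(X)-1$ for all $X\in\cT$. The non-projective simple objects of $A\gr$ form finitely many $\nu$-orbits, and each of these is infinite.
\end{lem}

\begin{proof}
By (\ref{AR}) we have $H^i(\nu\Lambda)=\cT(\Lambda,\nu\Lambda[i])\simeq D\cT(\Lambda,\Lambda[-i-1])$. So $s(\nu\Lambda)=-1$. Put $d=s(\nu^{-1}\Lambda)$. A nonzero perfect complex $X$ is an iterated extension of objects $P[i]$, with $P$ a projective $\Lambda$-module and $i\geq -s(X)$. It follows that $s(\nu X)\leq s(X)-1$ and $s(\nu^{-1}X)\leq s(X)+d$.

Let $S$ be a non-projective simple object of $A\gr$. The sequence $(s(\nu^mS))_{m\in\Z}$ is strictly decreasing, with steps of size at most $d$. So the orbit of $S$ is infinite, and it contains some $S'$ with $0\leq s(S')<d$. Then $\cT(U[-i],S')\neq 0$ for $i=s(S')$. Thus $S'$ is a quotient of the graded module $\oplus_{0\leq i<d}\,\Omega^iU$, which has only finitely many simple quotients up to isomorphism.
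\end{proof}

\begin{lem}\label{finite}
Let $Y\in D^b(\Lambda\lmod)$. Up to isomorphism, only finitely many simple objects $S$ of $A\gr$ satisfy $\Hom_{D^b(\Lambda\lmod)}(S,Y)\neq 0$.
\end{lem}

\begin{proof}
By Lemma \ref{drift} it suffices to fix $S$ and show that $\Hom(\nu^mS,Y)=0$ for $|m|\gg 0$. For $m\gg0$ this holds because $s(\nu^mS)$ is less than the lowest degree in which $Y$ has cohomology.

Represent $S$ by a bounded complex of projective $\Lambda$-modules which vanishes in degrees less than $a$, and let $m\geq 0$ satisfy $s(Y)-m<a$. Since $\nu^{-m}S$ is perfect, any morphism $\nu^{-m}S\to Y$ factors through a brutal truncation $Z$ of a projective resolution of $Y$. Here $Z\in\cT$, and we may assume that $s(Z)\leq s(Y)$. Then $s(\nu^mZ)<a$, and so $\cT(\nu^{-m}S,Z)\simeq\cT(S,\nu^mZ)=0$.
\end{proof}

\vskip 5pt

\noindent{\bf Proof of Theorem \ref{stable}(1).}\quad
Apply Lemma \ref{group}(2) to the projective cover of a non-projective simple object. By Lemma \ref{drift}, $G$ is virtually cyclic.

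For the global dimension we use a ghost argument (compare \cite{Ro}). Let $L$ be a finitely generated $\Lambda$-module with a projective resolution $P^\bullet$. Put $L_i=(\Omega_\Lambda^iL)[i]$. We have the canonical morphisms $L=L_0\to L_1\to L_2\to\cdots$, and triangles
$$P^{>-i}\longrightarrow L\longrightarrow L_i\longrightarrow P^{>-i}[1]$$
in which the brutal truncations $P^{>-i}$ are perfect.

Fix $i$. By Lemma \ref{finite}, only finitely many simple objects $S$ of $A\gr$ have $\Hom(S,L_i)\neq 0$. These are perfect complexes, so they have $\Hom(S,L_j)=0$ for $j\gg i$. For such $j$, every composite $S\to L_i\to L_j$ with $S$ semisimple is zero.

Let $r$ bound the Loewy lengths of all objects of $A\gr$. Choose $0=i_0<i_1<\cdots<i_r=p$ so that each $L_{i_t}\to L_{i_{t+1}}$ has the property just described. Let $M\in A\gr$, and let $M\to L$ be a morphism in $D^b(\Lambda\lmod)$. Its composite with $L\to L_{i_1}$ vanishes on $\soc M$. By the triangle $\soc M\to M\to M/\soc M\to(\soc M)[1]$, this composite factors through $M/\soc M$. After $r$ such steps we find that $M\to L\to L_p$ is zero.

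Every perfect complex is isomorphic to such an $M$. Taking $P^{>-p-1}\to L$, we see that $L\to L_p$ factors through $L_{p+1}$. But $\Hom(L_{p+1},L_p)=0$, as it is an extension group of degree $-1$ between modules. Hence $L\to L_p$ is zero, and $L$ is a direct summand of $P^{>-p}$. So $L$ has finite projective dimension. \hfill$\square$

\vskip 5pt

For the second part we need an equivariant substitute for the degree.

\begin{lem}\label{degree}
Let $\cC'$ be a connected self-injective locally bounded category with finitely many $\nu$-orbits, all of them infinite. Let $H$ be a group of permutations of its objects which commute with $\nu$ and preserve the relation $\cC'(x,y)\neq 0$. Then there is an integer-valued function $d$ on the objects such that $d(\nu x)-d(x)$ is a positive constant, and $d(gx)-d(x)$ is independent of $x$ for each $g\in H$.
\end{lem}

\begin{proof}
Choose any function $u$ with $u(\nu x)=u(x)+1$. Up to $\nu$ there are only finitely many pairs with $\cC'(x,y)\neq 0$, so $|u(x)-u(y)|$ is bounded on these pairs. Let $H_0\subseteq H$ be the subgroup, of finite index, which fixes each $\nu$-orbit as a set. For $k\in H_0$, write $kx=\nu^{m(x)}x$. If $\cC'(x,y)\neq 0$, then
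$$u(k^tx)-u(k^ty)=u(x)-u(y)+t(m(x)-m(y))$$
is bounded in $t$, so $m(x)=m(y)$. By connectedness, $m(x)=u(kx)-u(x)$ is constant.

Let $g_1,\dots,g_l$ represent the cosets of $H_0$ in $H$, and put $d(x)=\sum_ju(g_jx)$. Then $d(\nu x)=d(x)+l$. For $g\in H$ we have $g_jg=k_jg_{\pi(j)}$ with $k_j\in H_0$ and $\pi$ a permutation. Hence $d(gx)-d(x)$ is constant.
\end{proof}

\vskip 5pt

\noindent{\bf Proof of Theorem \ref{stable}(2).}\quad
On $T(B)\sgr$ the functor $\nu$ is the shift $(1)$. This category has the following two properties.
\begin{enumerate}
\item[(a)] There is an object $X_0$ such that every nonzero object receives a nonzero morphism from $\nu^tX_0$ for some $t$.
\item[(b)] For any objects $X,Y$ there is $t_0$ such that $\Hom(X,\nu^tY[m])=0$ for all $t\geq t_0$ and all $m\geq 0$.
\end{enumerate}
For (a), take $X_0=B/\rad B$: the inclusion of a simple submodule into a non-projective indecomposable module is nonzero in the stable category. For (b), note that the modules $\Omega^mX$ with $m\geq 0$ vanish below the lowest degree of $X$.

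Hence $\cT$ has these properties too. By transitivity, no simple object of $A\gr$ is projective. By (a), each simple object is a quotient of some $\nu^tX_0$, so $\cC$ has finitely many $\nu$-orbits. By (b), they are all infinite. So $G$ is virtually cyclic by Lemma \ref{group}(2). In view of Theorem \ref{main} and Lemma \ref{group}(1), it remains to show that a component $\cC'$ of $\cC$ cannot be strongly connected.

Let $H$ be the group of permutations of the objects of $\cC'$ induced by the autoequivalences of $A\gr$ which preserve $\cC'$. It acts transitively. Take $d$ as in Lemma \ref{degree}, and put
$$\delta=\max\{d(x)-d(y)\mid\cC'(x,y)\neq 0\}\geq 0.$$
If $\delta=0$, then $x\leq y$ implies $d(x)\leq d(y)$. Then $\nu x\not\leq x$, and we are done. Suppose that $\delta>0$.

Let $\cdots\to P_1\to P_0\to S\to 0$ be a minimal projective resolution of a simple object belonging to $\cC'$. An object $y$ is a summand of $P_m$ exactly when $\Ext^m_{A\gr}(S,y/\rad y)\neq 0$. By (b) and the finiteness of the number of $\nu$-orbits, $d$ is bounded above on the indecomposable summands of all the $P_m$. Let $N$ be its maximum there. Let $m$ be minimal such that $P_m$ has a summand $y$ with $d(y)=N$.

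Let $x$ be any object with $d(x)=N+\delta$. Then $\cC'(x,z)=0$ whenever $d(z)<N$. So $\Hom(x,P_{m-1})=0$ if $m\geq 1$. Also $\Hom(x,S)=0$, because $d(x)>d(P_0)$. Thus every morphism $x\to y\subseteq P_m$ lifts to $P_{m+1}$. The differential $P_{m+1}\to P_m$ is a radical morphism, so
\begin{equation}\label{nakayama}
\cC'(x,y)=\sum_{d(z)=d(y)}\cC'(x,z)\,\rad(z,y).
\end{equation}
The group $H$ is transitive and changes $d$ only by constants. Hence (\ref{nakayama}) holds for \emph{all} pairs $x,y$ with $d(x)=d(y)+\delta$. Iterating it, we get $\cC'(x,y)\subseteq\rad^t(x,y)$ for every $t$. So $\cC'(x,y)=0$ for all these pairs, contrary to the definition of $\delta$. \hfill$\square$

\vskip 5pt

\noindent{\bf Proof of Theorem \ref{stable}(3).}\quad
Suppose that $A_0$ is a division ring and, say, $A_{<0}=0$. Then $A\neq A_0$, since $A\sgr\neq 0$. So $A\sgr$ has a tilting object by Remark \ref{yamaura}.

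Conversely, suppose that a tilting object exists. By (1) and Happel's theorem, $A\sgr\simeq T(\Lambda)\sgr$. By (2) and Theorem \ref{main}, the monoid $\Sigma_1$, which is generated by the degrees occurring in $A$, is not a group. So we may assume that $A$ is positively graded with $A\neq A_0$. The existence of a tilting object implies that $\cT(X,Y[i])=0$ for $i\gg 0$, for any $X$ and $Y$. By the embedding in Remark \ref{yamaura}, $\br(A)$ has finite global dimension, and therefore so has $A_0$. A local artin algebra of finite global dimension is a division ring. \hfill$\square$

\vskip 5pt

Finally we show that with two simple modules, a tilting object can exist although the conditions of Theorem \ref{main} fail. We use a two-term tilting complex of Okuyama--Rickard type.

\begin{exm}\label{example}
Let $R=k$ be a field. Let $B$ be given by the quiver with arrows $a,c\colon 1\to 2$ and $b\colon 2\to 1$, and the relations $ba=0=cb$. It has the basis $e_1,e_2,a,b,c,ab,bc,abc$. We have $Bc\simeq Be_1$, $\rad Be_1\simeq Be_2/Bc$, and $\rad Be_2=Ba\oplus Bc$ with $Ba\simeq Be_1/\rad Be_1$. So $B$ has global dimension $3$.

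Put $T=T(B)$ and $P_i=Te_i$. The series $C_{ij}=\sum_m\dim(e_iT_me_j)q^m$ are
$$C_{11}=C_{22}=2+2q,\qquad C_{12}=3+q,\qquad C_{21}=1+3q.$$
Use stars for the dual basis of $D(B)$, and put $w=(abc)^*$. The space $e_2Te_1$ has the basis $b$, $w$, $a^*=bc\cdot w$ and $c^*=(bc)^*\cdot b$. Hence every morphism from a shift of $P_2$ to $P_1$ factors through the differential of the complex
$$X=\big(P_2\oplus P_2(-1)\xrightarrow{\ (b,\,w)\ }P_1\big),$$
which we place in cohomological degrees $0$ and $1$. Put $V=P_2\oplus X$. The factorization property gives $\Hom(V,V(m)[i])=0$ for all $m$ and all $i>0$. The duality $\Hom(Y,Z)\simeq D\Hom(Z,Y(1))$ for perfect complexes of graded $T$-modules gives the same for $i<0$. It also shows that the $\Z$-graded algebra
$$A=\oplus_{m\in\Z}\Hom(V,V(m))$$
is symmetric. The objects $V(m)$ generate the perfect complexes. By derived Morita theory (\cite[9.2]{Ke}), the derived categories of graded $A$-modules and of graded $T$-modules are equivalent. The equivalence preserves perfect complexes, and therefore also complexes with finite dimensional total cohomology. Passing to the quotients (\cite[Theorem 2.1]{Ri}), we get
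$$A\sgr\simeq T\sgr\simeq D^b(B\lmod).$$

Let $e\in A_0$ be the idempotent of the summand $X$. Since $\Hom(X,X(m)[i])=0$ for $i\neq 0$, the series $\sum_m\dim(eA_me)q^m$ is an Euler characteristic. It equals
$$(1+q)(1+q^{-1})C_{22}+C_{11}-(1+q^{-1})C_{21}-(1+q)C_{12}=q^{-1}+1+q+q^2.$$
Thus $e$ is primitive, $A$ has two simple modules, and the monoid of degrees of cycles at $e$ is $\Z$. By Theorem \ref{main}, $A\gr$ is not equivalent to $T(B')\gr$ for any artin algebra $B'$, although $A\sgr$ has a tilting object.
\end{exm}

\end{document}
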